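\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Lie}[2]{\mathcal{L}_{#1} #2}
\newcommand{\inn}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\gt}{\tilde{g}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Uniqueness for geometric flows]{A Short Proof of Uniqueness for Higher-Order Geometric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniqueness theorem of Bahuaud and Helliwell for higher-order curvature flows on a compact manifold. After a Lie derivative, chosen by least squares, is subtracted from the difference of two solutions, a single $L^2$ estimate finishes the argument. No flow of maps and no evolution equation for curvature is needed.
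\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact manifold without boundary of dimension $n \geq 2$. We consider families of Riemannian metrics on $M$ evolving by
\begin{equation}
\tag{$\ast$}\label{flow}
\left\{ \begin{aligned}
\partial_t g &= T^g \\
g(0) &= h,
\end{aligned} \right.
\end{equation}
where $T^g$ is a natural symmetric two-tensor. A smooth solution is one that is smooth on $[0,\tau] \times M$ for some $\tau > 0$. The tensors we have in mind are
\begin{equation} \label{ansatz}
T^g_{k,a,b,c} = (-1)^{k+1} c\bigl(\Delta^{k} Ric + a \Delta^{k} S\, g - b \Delta^{k-1} \nabla^2 S\bigr) + T_{2k+1}.
\end{equation}
Here $Ric$ and $S$ are the Ricci and scalar curvatures of $g$, the term $T_{2k+1}$ is any polynomial natural symmetric two-tensor of order at most $2k+1$, and either $k \geq 1$, or $k = 0$ and $b = 0$. Our aim is a simple proof of the uniqueness assertion in the following theorem of Bahuaud and Helliwell \cite{BH1,BH2}.

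\begin{main} \label{thm:A}
Suppose that $T^g = T^g_{k,a,b,c}$ with $c > 0$, $a > -\frac{1}{2(n-1)}$ and $b \in \bR$. For each smooth metric $h$ on $M$, the flow \eqref{flow} has a smooth short-time solution, and any two smooth solutions agree for as long as both are defined.
\end{main}

The theorem covers the Ricci flow. For even $n \geq 4$ and $\alpha > 0$ it also covers the flow by $\mathcal{O}_n + (-1)^{n/2} \alpha (\Delta^{n/2-1} S) g$, where $\mathcal{O}_n$ is the ambient obstruction tensor. Indeed, $\mathcal{O}_n$ has the form \eqref{ansatz} with $k = \frac n2 - 1$, $c > 0$ and $a = -\frac{1}{2(n-1)}$, and the extra term increases $a$ by $\alpha/c$.

Diffeomorphism invariance prevents \eqref{flow} from being strictly parabolic, and we know of two earlier proofs of uniqueness that overcome this. The proof in \cite{BH2}, also followed in \cite{BGIM}, reverses the DeTurck trick \cite{DeTurck}. For each solution one derives and solves a higher-order analogue of the harmonic map heat flow, and one then proves uniqueness for an adjusted, strictly parabolic flow. The proof closest to ours is that of Kotschwar \cite{Kotschwar}, who replaces these auxiliary flows with an energy estimate for a prolonged system. Given two solutions $g$ and $\gt$, his energy is built from
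\[
g - \gt, \quad \nabla^k(\Gamma - \tilde\Gamma), \quad Rm - \widetilde{Rm}, \quad
\nabla^{2k} Rm - \tilde\nabla^{2k} \widetilde{Rm}, \quad \nabla^{2k} S - \tilde\nabla^{2k} \tilde S .
\]
The work lies in finding the evolution equations of these five tensors, proving interpolation inequalities among them, and balancing the resulting estimates.

We work with $\gt - g$ alone. At each time we write
\[
\gt - g = v + \Lie{\Lambda Y}{g}, \qquad \Lambda = (-\Delta^h)^k,
\]
where the vector field $Y$ minimizes the sum of squared $L^2$ norms $E = \|v\|^2 + \|Y\|^2$. Let $L^g$ be the linearization of $T$ at $g$ and let $Q$ be the Taylor remainder of $T^{\gt} - T^g$. Naturality and minimality give the exact identity
\[
\frac12 \frac{dE}{dt} = (L^g v, v) + (Q, v).
\]
The first term is at most $CE$ by G{\aa}rding's inequality, because $Y$ controls the divergence of $v$. The second is at most $CE$ because $Q$ is quadratic in the smooth tensor $\gt - g$. Hence $E$ vanishes.

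The form \eqref{ansatz} enters only through one symbol inequality, so the argument proves the following more general statement.

\begin{main} \label{thm:B}
Let $T^g$ be a polynomial natural symmetric two-tensor of order $2k+2$, $k \geq 0$. Suppose that for every metric $h$, every covector $\xi \neq 0$ and every symmetric two-tensor $\eta \neq 0$ at the same point,
\begin{equation} \label{transverse}
h^{ij} \xi_i \eta_{jl} = 0 \quad \Longrightarrow \quad \inn{\sigma_\xi(-L^h) \eta}{\eta}_h > 0,
\end{equation}
where $\sigma_\xi$ denotes the principal symbol. Then two smooth solutions of \eqref{flow} with the same initial metric agree for as long as both are defined.
\end{main}

Several ingredients have older sources. Our splitting of $\gt - g$ is a penalized version of the Berger--Ebin decomposition \cite{BergerEbin}. Asking for positivity of the symbol only on a subspace goes back to Hamilton's integrability condition \cite{Hamilton3}. Using the quadratic size of a remainder to absorb a loss of derivatives is the device behind local injectivity in the Nash--Moser theorem \cite[Part III]{HamiltonNM}, although that theorem is not used here. Unlike Kotschwar, we invert a linear elliptic operator, and our constants involve more derivatives of the two solutions. Neither is a restriction for smooth solutions on a compact manifold.

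Section \ref{background} fixes notation and recalls the standard facts we use. In Section \ref{symbol} we verify \eqref{transverse} for the tensors \eqref{ansatz} and turn it into an integral estimate. In Section \ref{uniqueness} we prove Theorem \ref{thm:B} and then Theorem \ref{thm:A}, including for completeness the usual DeTurck argument for existence.

\section{Background} \label{background}

From now on all norms, traces, covariant derivatives and formal adjoints are those of the fixed metric $h$, which we also use to identify vectors with covectors. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\|u\|_s^2 = \sum_{j \leq s} \|\nabla^j u\|^2$ for the squared norm of the Sobolev space $L^2_s$.

\subsection{Strongly elliptic operators}

The principal symbol $\sigma_\xi(P)$ of a linear differential operator $P$ is obtained by replacing $\partial_j$ with $i\xi_j$ in the terms of top order. An operator of order $2m$ on a tensor bundle is strongly elliptic if $\inn{\sigma_\xi(P)\eta}{\eta} > 0$ for all nonzero $\xi$ and $\eta$. Since $M$ is compact, this is an open condition on the coefficients. We need two textbook facts, for which see the appendices of \cite{Kodaira} and \cite{Besse}.

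\begin{thm} \label{elliptic}
Let $P$ be a strongly elliptic operator of order $2m$ on $M$ with smooth coefficients.
\begin{enumerate}
\item[(a)] \textup{(G{\aa}rding's inequality)} There are constants $\lambda > 0$ and $C$ such that $(Pu,u) \geq \lambda \|u\|_m^2 - C\|u\|^2$ for all smooth $u$.
\item[(b)] If $P$ is formally self-adjoint and injective on smooth sections, then $P : L^2_{s+2m} \to L^2_s$ is an isomorphism for every $s \geq 0$.
\end{enumerate}
\end{thm}

We apply these facts to families $P_t$, $t \in [0,\tau]$, with coefficients smooth in $(t,x)$. The constants in (a) can then be taken independent of $t$, since $|((P_t - P_{t'})u,u)| \leq C|t-t'|\,\|u\|_m^2$. In (b), $P_t^{-1} f_t$ is smooth in $(t,x)$ whenever $f$ is, since inversion of bounded operators is a smooth map and $s$ is arbitrary.

\subsection{Natural tensors}

A tensor $T^g$ is natural if $T^{f^*g} = f^* T^g$ for every diffeomorphism $f$. It is polynomial of order $r$ if its components in coordinates are polynomials in $g^{-1}$ and the derivatives of $g$ of order at most $r$. Tensors depending on two metrics are treated in the same way. The linearization of $T$ at $g$ is the operator $L^g u = \frac{d}{ds}\big|_{s=0} T^{g+su}$.

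Differentiating $T^{f_s^*g} = f_s^* T^g$ at $s=0$, where $f_s$ is the flow of a vector field $X$, gives the classical identity
\begin{equation} \label{naturality}
L^g(\Lie{X}{g}) = \Lie{X}{T^g}.
\end{equation}

\section{The Linearized Operator} \label{symbol}

We first compute the symbol on tensors that annihilate $\xi$. This is the only place where curvature appears.

\subsection{Symbol analysis}

\begin{lemma} \label{symbollemma}
If $c > 0$ and $a > -\frac{1}{2(n-1)}$, then $T^g_{k,a,b,c}$ satisfies \eqref{transverse}.
\end{lemma}

\begin{proof}
The variations of Ricci and scalar curvature at $h$ in the direction $u$ are \cite[Theorem 1.174]{Besse}
\begin{align*}
Ric'(u)_{ij} &= \tfrac12\bigl(-\Delta u_{ij} - \nabla_i \nabla_j \tr u + \nabla^p \nabla_i u_{jp} + \nabla^p \nabla_j u_{ip}\bigr), \\
S'(u) &= -\Delta \tr u + \nabla^i \nabla^j u_{ij} - \inn{Ric}{u}.
\end{align*}
Let $|\xi| = 1$ and $\eta(\xi,\cdot) = 0$. The symbols of $Ric'$ and $S'$ send $\eta$ to $\frac12(\eta + (\tr \eta)\, \xi \otimes \xi)$ and $\tr \eta$ respectively. Varying anything in \eqref{ansatz} other than the displayed $Ric$ and $S$ produces at most $2k+1$ derivatives of $u$. Therefore
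\[
\sigma_\xi(-L^h)\eta = c\Bigl[\tfrac12 \eta + a (\tr \eta)\, h + \bigl(\tfrac12 - b\bigr)(\tr \eta)\, \xi \otimes \xi\Bigr],
\]
and so
\[
\inn{\sigma_\xi(-L^h)\eta}{\eta} = c\Bigl[\tfrac12 |\eta|^2 + a (\tr \eta)^2\Bigr].
\]
Since $\eta$ is a form on the $(n-1)$-dimensional space $\xi^\perp$, we have $(\tr \eta)^2 \leq (n-1)|\eta|^2$. The right side is thus positive when $\eta \neq 0$.
\end{proof}

\subsection{An integral estimate}

Now let $T^g$ be any tensor as in Theorem \ref{thm:B}. For a metric $g$, define operators on vector fields by
\[
K^g X = \Lie{X}{g}, \qquad \Lambda = (-\Delta)^k, \qquad D^g = K^g \Lambda.
\]
Note that $\Lambda$ depends only on $h$, and that $(K^h)^* = -2 \dv$. For a constant $\mu$, consider the operator
\[
A^g = -L^g + \mu\, D^g (K^g)^*,
\]
which acts on symmetric two-tensors and has order $2k+2$.

\begin{lemma} \label{mulemma}
If $\mu > 0$ is large enough, then $A^h$ is strongly elliptic.
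\end{lemma}

\begin{proof}
This is the compactness argument known as Finsler's lemma. On the compact set of triples $(x,\xi,\eta)$ with $|\xi| = |\eta| = 1$ we have $\inn{\sigma_\xi(A^h)\eta}{\eta} = p + \mu q$, where
\[
p = \inn{\sigma_\xi(-L^h)\eta}{\eta}, \qquad q = 4|\eta(\xi,\cdot)|^2 \geq 0.
\]
By \eqref{transverse}, $q$ is positive on the compact subset where $p \leq 0$. Hence $p + \mu q > 0$ everywhere once $\mu$ is large.
\end{proof}

We fix such a $\mu$ for the rest of the paper.

\begin{prop} \label{linearest}
Let $g = g(t)$ be a smooth family of metrics with $g(0) = h$. There are constants $\tau > 0$ and $C$ such that, for all $t \in [0,\tau]$ and all smooth symmetric two-tensors $v$,
\[
(L^g v, v) \leq C\bigl(\|v\|^2 + \|(D^g)^* v\|^2\bigr).
\]
\end{prop}

\begin{proof}
By Lemma \ref{mulemma} and continuity, $A^{g(t)}$ is strongly elliptic for $t$ in some interval $[0,\tau]$. G{\aa}rding's inequality gives
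\begin{align*}
(L^g v, v) &= -(A^g v, v) + \mu \bigl((K^g)^* v, (D^g)^* v\bigr) \\
&\leq -\lambda \|v\|_{k+1}^2 + C\|v\|^2 + C \|v\|_1 \|(D^g)^* v\|.
\end{align*}
The last term is at most $\lambda \|v\|_{k+1}^2 + C' \|(D^g)^* v\|^2$.
\end{proof}

\section{Uniqueness for the Flow} \label{uniqueness}

Let $T^g$ be as in Theorem \ref{thm:B}, and let $g$ and $\gt$ be smooth solutions of \eqref{flow} on $[0,\tau]$, with $\tau$ decreased if necessary so that Proposition \ref{linearest} applies to $g$. We abbreviate $L = L^{g(t)}$ and $D = D^{g(t)}$. Constants $C$ may depend on both solutions, but not on $t$. The difference $w = \gt - g$ satisfies $w(0) = 0$ and
\begin{equation} \label{difference}
\partial_t w = Lw + Q, \qquad \text{where } Q = T^{g+w} - T^g - Lw.
\end{equation}

\subsection{Splitting the difference}

The symbol of $D$ sends a vector $X$ to $i|\xi|^{2k}(\xi \otimes \omega + \omega \otimes \xi)$, where $\omega = g(X,\cdot)$, so it is injective for $\xi \neq 0$. Thus $1 + D^*D$ is strongly elliptic. It is also formally self-adjoint and positive, so by Theorem \ref{elliptic}(b) we may define
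\[
Y = (1 + D^*D)^{-1} D^* w, \qquad v = w - DY, \qquad E = \|v\|^2 + \|Y\|^2.
\]
Both $Y$ and $v$ are smooth on $[0,\tau] \times M$ and vanish at $t = 0$. By construction,
\begin{equation} \label{split}
w = v + DY, \qquad D^* v = Y.
\end{equation}

The quantity $E$ measures $w$ only in a weak norm, but this is enough to control the remainder.

\begin{lemma} \label{quadest}
There is a constant $C$ such that $\|Q\| \leq C E^{1/2}$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
The tensors $g + sw = (1-s)g + s\gt$, for $s \in [0,1]$ and $t \in [0,\tau]$, are metrics whose $(2k+2)$-jets range over a compact set, and $T$ is a smooth function of the jet of a metric. Fix an integer $N > 2k + 2 + \frac n2$. Taylor's theorem and the Sobolev embedding give
\[
\|Q\| \leq C \|w\|_{C^{2k+2}}^2 \leq C \|w\|_N^2.
\]
Put $\psi = \sum_{j \leq N} (\nabla^j)^* \nabla^j w$. Integrating by parts and using \eqref{split}, we find
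\[
\|w\|_N^2 = (w,\psi) = (v,\psi) + (Y, D^*\psi) \leq \bigl(\|\psi\| + \|D^*\psi\|\bigr) E^{1/2}.
\]
The factor in parentheses is bounded because $w$ is smooth on the compact set $[0,\tau] \times M$.
\end{proof}

\subsection{The energy inequality}

\begin{prop} \label{energy}
There is a constant $C$ such that $\frac{d}{dt} E \leq CE$ on $[0,\tau]$.
\end{prop}

\begin{proof}
Recall that $DY = \Lie{\Lambda Y}{g}$, with $\Lambda$ independent of $t$. Since $\partial_t g = T^g$, the identity \eqref{naturality} gives
\[
\partial_t (DY) = \Lie{\Lambda Y}{T^g} + D(\partial_t Y) = L(DY) + D(\partial_t Y).
\]
Subtracting this from \eqref{difference}, we obtain
\[
\partial_t v = Lv + Q - D(\partial_t Y).
\]
Because $D^* v = Y$, the terms containing $\partial_t Y$ cancel from the derivative of $E$:
\[
\frac12 \frac{dE}{dt} = (Lv + Q, v) - (\partial_t Y, D^* v) + (\partial_t Y, Y) = (Lv,v) + (Q,v).
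\]
By Proposition \ref{linearest}, $(Lv,v) \leq C(\|v\|^2 + \|D^*v\|^2) = CE$. By Lemma \ref{quadest}, $(Q,v) \leq CE^{1/2}\|v\| \leq CE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $E(0) = 0$, Proposition \ref{energy} forces $E = 0$ on $[0,\tau]$. Then $w = v + DY = 0$, so the two solutions agree for a short time. If they ever differed, there would be a largest $t_0$ such that they agree on $[0,t_0]$. Repeating the argument from time $t_0$, with $g(t_0)$ in place of $h$, would then give a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:A}}

For the existence assertion only, we use short-time existence for strictly parabolic systems in the following form \cite[Section 4]{BH1}; see also \cite[Theorem 1.1]{Huang}. Let $F^{g,h}$ be a polynomial natural symmetric two-tensor of order $2m$ in two metrics, quasilinear in $g$. If the linearization of $g \mapsto -F^{g,h}$ at $g = h$ is strongly elliptic of order $2m$, then $\partial_t g = F^{g,h}$ has a smooth short-time solution with $g(0) = h$.

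\begin{proof}[Proof of Theorem \ref{thm:A}]
Uniqueness follows from Lemma \ref{symbollemma} and Theorem \ref{thm:B}.

For existence we apply the DeTurck trick with the vector field $W = -\mu \Lambda (K^h)^* g$. This field is linear in $g$ and vanishes when $g = h$. The linearization of $-(T^g + \Lie{W}{g})$ at $h$ is therefore $A^h$, which is strongly elliptic by Lemma \ref{mulemma}. Hence $\partial_t g = T^g + \Lie{W}{g}$ has a smooth short-time solution with $g(0) = h$. Let $\varphi_t$ be the flow of the time-dependent vector field $-W$, with $\varphi_0$ the identity. Then
\[
\partial_t (\varphi_t^* g) = \varphi_t^* (\partial_t g - \Lie{W}{g}) = \varphi_t^* T^g = T^{\varphi_t^* g},
\]
so $\varphi_t^* g$ solves \eqref{flow}.
\end{proof}

\end{document}
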